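# Rotational symmetry of Yamabe solitons without the gradient hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete steady or expanding Yamabe soliton with nonnegative Ricci curvature, in any dimension $n\ge3$, is either Ricci-flat or a rotationally symmetric gradient soliton on $\mathbb R^n$. The soliton field is not assumed to be a gradient, and no bound or decay at infinity is assumed. In dimension three, a steady soliton whose field is complete and vanishes at a point of nonzero scalar curvature is rotationally symmetric, with no other curvature assumption. The same holds for complete, locally conformally flat, three-dimensional steady solitons of positive scalar curvature. Both three-dimensional statements fail in every dimension $n\ge4$.

## 1. Introduction

A *Yamabe soliton* is a connected Riemannian manifold $(M^n,g)$, $n\ge3$, with a vector field $X$ and a constant $\rho$ such that
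$$\tfrac12\mathcal L_Xg=(R-\rho)g, \tag{1.1}$$
where $R$ is the scalar curvature. It is *shrinking*, *steady* or *expanding* if $\rho>0$, $\rho=0$ or $\rho<0$, respectively. It is *gradient* if $X$ is a gradient up to a Killing field.

### Previous results

Daskalopoulos and Sesum [DS] proved that complete, locally conformally flat gradient solitons of positive sectional curvature are rotationally symmetric. Cao, Sun and Zhang [CSZ, Theorem 1.2] proved that a nontrivial complete gradient soliton is rotationally symmetric if its potential has a critical point. Otherwise it is a warped product over $\mathbb R$, and a Riemannian product if $\mathrm{Ric}\ge0$. The case $\mathrm{Ric}\ge0$ is also due to Catino, Mantegazza and Mazzieri [CMM].

After work of He [He], Maeta [Ma] recently classified all complete gradient Yamabe solitons. In particular, the steady ones are scalar-flat or rotationally symmetric.

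These classifications depend on the gradient hypothesis, which reduces (1.1) to an ODE. Without it, the problem is a nonlinear PDE. Compact solitons have constant scalar curvature (see [DD]). For noncompact non-gradient solitons, the results I know give conditions under which $R$ is constant or the Weyl tensor degenerates; see Ma–Miquel [MM] and Poddar–Sharma [PS].

### New results

Call a soliton *radial* if it is isomorphic to
$$\big(\mathbb R^n,\ e^{2\varphi(|x|)}|dx|^2,\ X=\lambda x+Ax\big),\qquad \lambda>0,\quad A\in\mathfrak{so}(n).$$
Here $\lambda x$ is a gradient and $Ax$ is Killing. So a radial soliton is a gradient soliton of the first type in [CSZ]. The radial steady metric is unique up to scaling [DS, He].

**Theorem A.** *Let $(M^n,g,X)$ be a steady or expanding Yamabe soliton with $g$ complete and $\mathrm{Ric}\ge0$. Then either the soliton is radial, or $\rho=0$, $\mathrm{Ric}=0$ and $X$ is Killing.*

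**Theorem B.** *A three-dimensional steady Yamabe soliton is radial in each of the following cases.*

1. *The field $X$ is complete and vanishes at a point where $R\neq0$. Here $g$ is not assumed complete.*
2. *The metric $g$ is complete, $R\ge0$, $R\not\equiv0$, and either $X$ has a zero or $g$ is locally conformally flat.*

**Theorem C.** *For every $n\ge4$ there is a complete conformally flat steady soliton on $\mathbb R^n$, with $X=x$, bounded curvature and $R>0$, that is neither gradient nor rotationally symmetric. For $n=4$ one may take*
$$g=\frac{18\,|dx|^2}{1+x_1^2+x_2^2+x_3^2}.$$
*For every $n\ge4$ there is also a complete steady soliton on $\mathbb R^2\times S^{n-2}$ with $R>0$ whose field has no zero.*

For $\rho\le0$, Theorem A removes the gradient hypothesis from the nonnegative Ricci case of [CSZ] and [CMM]. Theorem B removes it, for three-dimensional steady solitons, from the statement that a critical point forces symmetry. Theorem C shows three things:

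- the dimension in Theorem B is optimal;
- $\mathrm{Ric}\ge0$ cannot be weakened to $R\ge0$ in Theorem A;
- the He–Maeta classification of steady solitons is false for non-gradient solitons.

I do not treat shrinking solitons. I also do not know whether the last hypothesis in Theorem B(2) can be dropped.

## 2. Preliminaries

Throughout,
$$k=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad q=\frac p{p-1}=\frac{n+2}4,\qquad h=R-\rho .$$
The letter $c$ denotes positive constants that may change from line to line.

The variation formula for scalar curvature, applied to (1.1), gives
$$(n-1)\Delta R+\tfrac12XR+Rh=0. \tag{2.1}$$
By the strong maximum principle, $R\ge0$ implies that $R\equiv0$ or $R>0$.

Let $\Phi_t$ be the flow of $-X$. Then
$$\Phi_t^*g=\exp\Big(-2\int_0^th\circ\Phi_\tau\,d\tau\Big)g. \tag{2.2}$$
Suppose $g$ is complete and $h\ge0$. Then $|X|$ does not increase along $\Phi_t$. Hence $\Phi_t$ is defined on all of $M$ for $t\ge0$, and it is $1$-Lipschitz. "Forward" and "backward" orbits refer to $X$ and $-X$, respectively.

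Besides standard elliptic and potential theory, we use three results.

* **(F1)** [Z, CH] A complete locally conformally flat manifold with $\mathrm{Ric}\ge0$ is flat, or locally isometric to $\mathbb R\times S^{n-1}$, or globally conformal to $\mathbb R^n$ or to a spherical space form.
* **(F2)** [SY, LUY, CL] If $M^3$ is complete and $R\ge0$, any conformal immersion $M\to S^3$ is injective, and the boundary of its image has zero Newtonian capacity.
* **(F3)** [O] On the unit sphere $S^2$ with its probability measure, $\log\int e^\eta\le\int\eta+\frac14\int|\nabla\eta|^2$.

The next lemma is a classical linearization argument (compare [A]). It uses only the equation $\mathcal L_Xg=2hg$.

**Lemma 2.1.** *Suppose $X(x_0)=0$ and $\lambda=h(x_0)>0$. Let $\mathcal B=\{x:\Phi_tx\to x_0\text{ as }t\to\infty\}$. There is a conformal diffeomorphism of $\mathcal B$ onto an open set $\Omega\subset\mathbb R^n$ that takes $X$ to $\lambda x+Ax$, with $A\in\mathfrak{so}(n)$. It is an isometry if $h$ is constant. If $X$ is complete, then $\Omega=\mathbb R^n$. If $g$ is complete and $h>0$, then $\mathcal B=M$.*

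*Proof.* We have $\nabla X(x_0)=\lambda I+A$ with $A$ skew. So $\mathcal B$ is open, and by the variational equations $\Phi_t\to x_0$ exponentially fast in $C^j_{\rm loc}(\mathcal B)$ for every $j$.

By (2.2), $e^{2\lambda t}\Phi_t^*g$ converges smoothly on $\mathcal B$ to a metric $g_0$ conformal to $g$, and $\Phi_t^*g_0=e^{-2\lambda t}g_0$. The curvature of $e^{2\lambda t}\Phi_t^*g$ tends to zero, so $g_0$ is flat.

In a normal chart $F$ for $g_0$ at $x_0$, the homothety $\Phi_t$ equals $e^{-t(\lambda I+A)}$. The formula $F=e^{t(\lambda I+A)}F\circ\Phi_t$ extends $F$ to an injective local isometry $(\mathcal B,g_0)\to\mathbb R^n$. If $X$ is complete, the image is invariant under $e^{t(\lambda I+A)}$ for all $t$, so it is $\mathbb R^n$.

If $g$ is complete and $h>0$, then $\Phi_t$ preserves each closed ball about $x_0$. On such a ball $h$ has a positive lower bound, so $\Phi_t$ contracts the ball to $x_0$. ∎

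The scaling $(g,X,\rho)\mapsto(\lambda g,X/\lambda,\rho/\lambda)$ lets us assume $\lambda=1$.

A smooth function $Z$ is *$n$-superharmonic* if $\operatorname{div}(|\nabla Z|^{n-2}\nabla Z)\le0$. The proof of the next lemma uses the chaining argument of Heinonen and Koskela [HK].

**Lemma 2.2.** *There are constants $N,c_0>1$, depending only on $n$, with the following property. Let $Z>0$ be $n$-superharmonic on a ball $B(x,Nr)$ in a complete $n$-manifold with $\mathrm{Ric}\ge0$. If a curve $\Gamma\subset\overline{B(x,r)}$ joins $x$ to a point at distance $r$, then*
$$\min_\Gamma Z\le c_0\inf_{B(x,r)}Z.$$

*Proof.* Normalize $r=1$ and $\inf_{B(x,1)}Z=1$. Put $F=\max(\log Z,0)$ and $V=\operatorname{Vol}B(x,1)$.

Volume doubling and the Poincaré inequality hold with dimensional constants. So for $N$ large, the weak Harnack inequality [BB, Chapter 8] gives $\int_{B(x,2)}Z^\epsilon\le cV$ for some $\epsilon(n)>0$. Testing the differential inequality with $\eta^nZ^{1-n}$ gives $\int\eta^n|\nabla\log Z|^n\le c\int|\nabla\eta|^n$. Therefore
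$$\int_{B(x,2)}\big(F+|\nabla F|^n\big)\le cV.$$

Let $T=\min_\Gamma F$. For $y\in\Gamma$, the mean of $F$ on $B(y,1)$ is at most $c$. By Bishop–Gromov, $\operatorname{Vol}B(y,t)\ge(t/2)^nV$ for $t\le1$. Applying the Poincaré inequality on the balls $B(y,2^{-j})$ and summing gives
$$T\le c+c\sum_{j\ge0}\Big(V^{-1}\int_{B(y,2^{-j})}|\nabla F|^n\Big)^{1/n}.$$
If $T$ exceeds a dimensional constant, it follows that some $t_y=2^{-j}$ satisfies
$$T^nt_yV\le c\int_{B(y,t_y)}|\nabla F|^n.$$
Choose disjoint balls $B(y_i,t_{y_i})$ whose fivefold enlargements cover $\Gamma$. Then $\sum t_{y_i}\ge1/10$, and summing over $i$ gives $T\le c$. ∎

## 3. A symmetry criterion for steady solitons on $\mathbb R^n$

In this section $\rho=0$, $X=x+Ax$, and $g=2(n-1)p\,u^{2/k}|dx|^2$, where $u$ is smooth and positive on $\mathbb R^n$. Nothing is assumed about completeness or curvature. Since $R=-\Delta u/(kp\,u^p)$, equation (1.1) becomes
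$$\Delta u+X(u^p)+kp\,u^p=0. \tag{3.1}$$

Use coordinates $x=e^{s(I+A)}\theta$ with $\theta\in S^{n-1}$. Let $K$ be the Killing field $A\theta$ on $S^{n-1}$. Then $X=\partial_s$ and $x\cdot\nabla=\partial_s-K$. With $v=|x|^ku$ and $w=v^p$, equation (3.1) reads
$$(\partial_s-K)^2v+\Delta_\theta v-k^2v+w_s=0. \tag{3.2}$$
As $s\to-\infty$, $v$ and all its derivatives are $O(e^{ks})$. Hence $\psi(s,\theta)=\int_{-\infty}^sv(t,\theta)\,dt$ satisfies
$$(\partial_s-K)^2\psi+\Delta_\theta\psi-k^2\psi+w=0. \tag{3.3}$$

A bar denotes the mean over $S^{n-1}$, and a prime denotes $d/ds$. Inner products and norms refer to the probability measure on $S^{n-1}$, and $\|\cdot\|$ is the $L^2$ norm.

### The mean

Put $\mu=k^2\bar\psi$ and $\Lambda=k^2/q$. Then
$$\mu'=k^2\bar v,\qquad \bar v'=\mu-\bar w\le\mu-\bar v^p. \tag{3.4}$$
We have $\bar v^p<\mu$ near $s=-\infty$. At a first point of equality, (3.4) would give $(\mu-\bar v^p)'>0$, which is impossible. So $\bar v^p<\mu$ everywhere, and therefore $(\mu^{1/q})'\le\Lambda$. For $s\ge0$ and $s_1<s_2$ we obtain
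$$\bar v^{p-1}\le\mu^{1/q}\le\Lambda s+c,\qquad \int_{s_1}^{s_2}\bar w\le\int_{s_1}^{s_2}\mu+\bar v(s_1). \tag{3.5}$$
If $u$ is radial, then $v'=\mu-v^p>0$, so $g$ is complete.

### The oscillating part

Put $\xi=\psi-\bar\psi$ and $z=\xi'=v-\bar v$. Define
$$\|\eta\|_+^2=\|\nabla\eta\|^2+k^2\|\eta\|^2,\qquad \|w\|_-=\sup\{\langle w,\eta\rangle:\ \bar\eta=0,\ \|\eta\|_+\le1\},$$
and
$$H=\|\xi\|_+^2+\|K\xi\|^2-\|z\|^2,\qquad E=\|\xi\|_+^2+\|z-K\xi\|^2,$$
$$D=\langle w-\bar v^p,z\rangle\ge0,\qquad J=\langle\xi,z\rangle=\langle\xi,z-K\xi\rangle .$$
Pair (3.3) with $z$ and with $\xi$. Since $K$ is skew-adjoint,
$$H'=2D,\qquad J'=E-\langle\xi,w\rangle. \tag{3.6}$$
As $H(-\infty)=0$, the function $H$ is nonnegative and nondecreasing. It vanishes identically only if $u$ is radial.

We have $E-H=2\langle z-K\xi,z\rangle$. This and the definitions give
$$|E-H|\le2\sqrt E\,\|z\|,\qquad \|\xi\|_+\le\sqrt H+\|z\|,\qquad |J|\le\|\xi\|\sqrt E\le E/k. \tag{3.7}$$

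Since $(a^p-b^p)/(a-b)\ge\max(a,b)^{p-1}$ for distinct $a,b>0$,
$$D\ge\|z\|_{p+1}^{p+1},\qquad D\ge\bar v^{p-1}\|z\|^2. \tag{3.8}$$
Moreover $|w-\bar v^p|\le c(|z|^p+\bar v^{p-1}|z|)$, and $H^1(S^{n-1})\subset L^{p+1}$. Hence
$$\|z\|\,\|w\|_-\le c\|z\|\big(\|z\|_{p+1}^p+\bar v^{p-1}\|z\|\big)\le cD. \tag{3.9}$$

**Proposition 3.1.** *The function $u$ is radial if the following two conditions hold.*

(a) *$H(s)=O(s^{2q})$ as $s\to\infty$.*

(b) *There are a continuous function $b\ge0$ and a constant $\beta<1/q$ such that $\|w\|_-^2\le bD$ and*
$$\limsup_{S\to\infty}S^{-2}\int_S^{\sigma S}b\le\beta\sigma(\sigma-1)\quad\text{for every }\sigma>1.$$

*Proof.* Suppose $H\not\equiv0$. Then $H$ is bounded below by a positive constant for large $s$. Fix $\sigma>1$ and put $I=[S,\sigma S]$, $H_1=H(S)$, $H_2=H(\sigma S)$. All asymptotic notation refers to $S\to\infty$.

We have $\int_ID=(H_2-H_1)/2$. By (3.8) and Hölder's inequality,
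$$\int_I\|z\|^2\le|I|\,(H_2/|I|)^{2/(p+1)}=o(SH_2).$$
By (3.7), $E\le2H+4\|z\|^2$. Therefore
$$\int_IE=O(SH_2),\qquad \int_I|E-H|=o(SH_2).$$
By (3.7), (3.9) and (b),
$$\langle\xi,w\rangle\le\sqrt{HbD}+cD.$$

Fix $\epsilon>0$. Choose a cutoff $0\le\chi\le1$ supported in $I$, with $\int\chi\ge(1-\epsilon)|I|$ and $\chi'=O(1/S)$. Then $\int\chi'J=O(H_2)$. Integrating the second identity in (3.6) against $\chi$ gives
$$(1-\epsilon)(\sigma-1)SH_1\le\Big(H_2\cdot\frac{H_2-H_1}2\cdot\int_Ib\Big)^{1/2}+o(SH_2).$$
Let $r=\limsup H_1/H_2$. Divide by $SH_2$, pass to the limit along a sequence realizing $r$, and let $\epsilon\to0$. This yields
$$2(\sigma-1)r^2\le\beta\sigma(1-r).$$

Condition (a) forces $r\ge\sigma^{-2q}$. Hence
$$2(\sigma-1)\sigma^{-4q}\le\beta\sigma(1-\sigma^{-2q}).$$
Dividing by $\sigma-1$ and letting $\sigma\downarrow1$ gives $1\le\beta q$, a contradiction. ∎

## 4. Proof of Theorem A

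### 4.1. The field has a zero

**Proposition 4.1.** *On a complete steady soliton with $\mathrm{Ric}\ge0$ and $R>0$, the field $X$ has a zero.*

*Proof.* Suppose not. Fix $x_0$, and put $\gamma(t)=\Phi_tx_0$ and $a(t)=\int_0^tR(\gamma(\tau))\,d\tau$. The orbit $\gamma$ has infinite length, since otherwise it would converge to a zero of $X$. By (2.2), this means $\int_0^\infty e^{-a}=\infty$. Consequently $R(\gamma(t_j))\to0$ for some sequence $t_j\to\infty$, and
$$a(t)\le2\log t\quad\text{for arbitrarily large }t. \tag{4.1}$$

*Step 1. There is a smooth function $f$ such that $e^{2f}g$ is Ricci-flat and $Xf=-R$.*

Write $\Phi_t^*g=u_t^{2/k}g$. By (2.2), $0<u_t\le1$ and $R\circ\Phi_t=R+Xu_t/(ku_t)$. The conformal change formula gives
$$-\frac{2(n-1)}k\Delta u_t+Ru_t=u_t^{p-1}\Big(Ru_t+\frac1kXu_t\Big).$$
Regard this as a linear equation for $u_t$. Its coefficients are locally bounded, uniformly in $t$. By Harnack's inequality and elliptic regularity, a subsequence of $U_j=u_{t_j}/u_{t_j}(x_0)$ converges in $C^\infty_{\rm loc}$ to a positive function $e^{kf}$.

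Put $\epsilon_j=u_{t_j}(x_0)^{2/k}\in(0,1]$, which we may assume converges, and $g_j=U_j^{2/k}g=\epsilon_j^{-1}\Phi_{t_j}^*g$. The functions $R_j=R\circ\Phi_{t_j}$ converge smoothly to $R+Xf$. This limit is nonnegative and vanishes at $x_0$. By (2.1),
$$(n-1)\Delta_{g_j}R_j+\epsilon_j\big(\tfrac12XR_j+R_j^2\big)=0.$$
The strong maximum principle for the limiting equation gives $R+Xf\equiv0$.

The metrics $g_j$ have nonnegative Ricci curvature and scalar curvature $\epsilon_jR_j\to0$. So their limit $e^{2f}g$ is Ricci-flat. This proves Step 1.

Let $P=\frac1{n-2}\big(\mathrm{Ric}-\frac R{2(n-1)}g\big)$ be the Schouten tensor of $g$. That of $e^{2f}g$ vanishes, so
$$\nabla^2f=P+df\otimes df-\tfrac12|\nabla f|^2g. \tag{4.2}$$
All distances below refer to $g$. Put $m(r)=\sup_{B(x_0,r)}f-f(x_0)$. This is positive because $df(x_0)\ne0$.

*Step 2. The function $m(r)$ grows at least like a positive power of $r$.*

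With $\nu=\nabla f/|\nabla f|$, identity (4.2) gives
$$\Delta f+(n-2)\nabla^2f(\nu,\nu)=\mathrm{Ric}(\nu,\nu)\ge0.$$
So $-f$ is $n$-superharmonic.

Since $Xf=-R<0$, the forward orbit of $x_0$ is not relatively compact, and $f\le f(x_0)$ on it. Apply Lemma 2.2 to an initial arc of this orbit and to $Z=f(x_0)+m(Nr)-f+\epsilon$. Letting $\epsilon\to0$ gives $m(Nr)\le c_0\,(m(Nr)-m(r))$. Thus $m(Nr)\ge\frac{c_0}{c_0-1}m(r)$ for all $r$, which proves Step 2.

*Step 3. For every $L>0$ we have $m(L/2)\le a(L^2)+3\log2$.*

For $t\ge0$ put
$$\sigma(x,t)=d(x,\gamma(t))+t/L,\qquad F(\sigma)=-3\log(1-\sigma/L).$$
The set $\{\sigma<L\}$ is relatively compact in $M\times[0,\infty)$, and $F\to\infty$ as $\sigma\to L$. So $f(x)-F(\sigma(x,t))$ attains its maximum over this set at some $(x,t)$. We claim that $x=\gamma(t)$.

Suppose not. Since $\Phi_\tau$ is $1$-Lipschitz, $\sigma(\Phi_\tau x,t+\tau)\le\sigma(x,t)+\tau/L$ for $\tau\ge0$. The derivative of $f(\Phi_\tau x)$ at $\tau=0$ is $R(x)$. Hence
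$$R(x)\le F'/L,$$
where $F$ and its derivatives are evaluated at $\sigma(x,t)$.

Let $\nu$ be the final unit tangent of a minimizing geodesic from $\gamma(t)$ to $x$. The usual smooth upper support function for the distance gives $\nabla f(x)=F'\nu$. Restricting to the geodesic and its extension gives $\nabla^2f(\nu,\nu)\le F''$.

As $\mathrm{Ric}\ge0$ and $n\ge3$, we have $P\ge-\frac14Rg$. So (4.2) yields
$$\tfrac12F'^2\le F''+\frac{F'}{4L}.$$
But $F'=3/(L-\sigma)$ and $F''=3/(L-\sigma)^2$, so this implies $\frac92\le3+\frac34$. The contradiction proves the claim.

Since $t<L^2$, the maximum is at most $f(\gamma(t))\le f(x_0)+a(L^2)$. Comparing it with the values at $(y,0)$ for $y\in B(x_0,L/2)$ proves Step 3.

By Step 3 and (4.1), $m(L/2)\le4\log L+3\log2$ for arbitrarily large $L$. This contradicts Step 2. ∎

### 4.2. Asymptotic symmetry

For the rest of Section 4 we use ordinary cylindrical coordinates $x=e^s\theta$, in which $x+Ax=\partial_s+K$. Spherical means and extrema are the same as in the coordinates of Section 3. Ma and Qing [MQ] obtained related asymptotics for $n$-superharmonic functions outside a thin set. Here monotonicity along $X$ gives uniform convergence.

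**Lemma 4.2.** *Let $g=e^{2\varphi}|dx|^2$ on $\mathbb R^n$ have $\mathrm{Ric}\ge0$. Put $\ell=\varphi+s$, and suppose $(\partial_s+K)\ell\ge0$. Then $\max_\theta|\ell(s,\theta)-\bar\ell(s)|\to0$ as $s\to\infty$.*

*Proof.* For each Euclidean unit vector $e$, the inequality $\mathrm{Ric}(e,e)\ge0$ reads
$$(n-2)\nabla^2\varphi(e,e)+\Delta\varphi+(n-2)\big(|\nabla\varphi|^2-(e\cdot\nabla\varphi)^2\big)\le0.$$
Taking $e$ parallel to $\nabla\varphi$ shows that $\varphi$ is $n$-superharmonic. Taking $e$ radial gives
$$(n-1)\ell_{ss}+\Delta_\theta\ell+(n-2)|\nabla_\theta\ell|^2\le0. \tag{4.3}$$

Thus $\bar\ell$ is concave. It is also nondecreasing, and its slope tends to $1$ at $-\infty$. So $\bar\ell'\to\alpha\in[0,1]$ at $+\infty$, and (4.3) gives $\int_0^\infty\|\nabla_\theta\ell\|^2ds<\infty$.

Put $\ell_T=\ell-\bar\ell(T)-\alpha(s-T)$. By Poincaré's inequality, $\ell_T\to0$ in $L^2(\{|s-T|\le2\})$ as $T\to\infty$. By (4.3), $-\ell_T$ is a subsolution of $(n-1)\partial_s^2+\Delta_\theta$. The local maximum estimate gives $\ell_T\ge-o(1)$ on $\{|s-T|\le1\}$. This is the required lower bound.

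For the upper bound, fix $0<\delta<1/(2N)$. Let $|x|=e^T$ and let $B$ be the Euclidean ball $B(x,\delta|x|)$. On the enlarged ball $NB$ we have $|s-T|\le2N\delta$. Consider
$$Z=\varphi+T-\bar\ell(T)+3N\delta=\ell_T+(\alpha-1)(s-T)+3N\delta.$$
For $T$ large, uniformly in $x$, this function is positive on $NB$. The $L^2$ convergence gives $\inf_BZ\le6N\delta$.

On the forward orbit from $x$ to $\partial B$, the function $\ell$ does not decrease and $s$ increases by at most $\delta$. So $Z\ge Z(x)-\delta$ there. Lemma 2.2 now gives $\ell(x)-\bar\ell(T)\le(1+6Nc_0)\delta$. Since $\delta$ is arbitrarily small, the lemma follows. ∎

### 4.3. Conclusion

If $\rho=0$ and $R\equiv0$, then $\mathrm{Ric}=0$ and $X$ is Killing. In all other cases $h>0$, and $X$ has a zero. For $\rho=0$ this is Proposition 4.1. For $\rho<0$ it holds because backward orbits have finite length by (2.2).

Lemma 2.1 identifies $M$ conformally with a domain $\Omega\subset\mathbb R^n$, with $X=x+Ax$ after scaling. We claim $\Omega=\mathbb R^n$. If $R\equiv0$, the identification is an isometry and the claim follows from completeness. If $R>0$, then $R$ is not constant, by (2.1). Since $M$ is noncompact, (F1) shows that $\Omega$ is conformal to $\mathbb R^n$. Liouville's theorem on conformal maps then gives $\Omega=\mathbb R^n$.

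Since $X\ell=h>0$, Lemma 4.2 applies.

*The steady case.* Lemma 4.2 and (3.5) give
$$\max_\theta v^{p-1}\le(1+o(1))\bar v^{p-1}\le(\Lambda+o(1))s.$$
Hence $H'\le2\|v\|_{p+1}^{p+1}=O(s^{2q-1})$, which gives condition (a) of Proposition 3.1.

For $\bar\eta=0$ we have $\|\eta\|_+^2\ge(n-1+k^2)\|\eta\|^2=\frac{n^2}4\|\eta\|^2$. Therefore
$$\|w\|_-^2\le\frac4{n^2}\|w-\bar v^p\|^2\le\frac{4p}{n^2}\big(\max_\theta v^{p-1}\big)D.$$
So condition (b) holds with $\beta=4p\Lambda/n^2$, because
$$\beta q=\frac{4pk^2}{n^2}=\frac{n^2-4}{n^2}<1.$$
The soliton is radial.

*The expanding case.* Equation (1.1) reads
$$\ell_{ss}+\Delta_\theta\ell+k\big(\ell_s^2+|\nabla_\theta\ell|^2-1\big)+\frac{e^{2\ell}(\ell_s+K\ell+\rho)}{2(n-1)}=0.$$
Let $\ell_+=\max_\theta\ell$ and $\ell_-=\min_\theta\ell$. These functions are locally semiconvex and locally semiconcave, respectively. Put $G(a,b)=k(b^2-1)+e^{2a}(b+\rho)/(2n-2)$. Evaluating the equation at extremal points gives
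$$\ell_+''+G(\ell_+,\ell_+')\ge0\ge\ell_-''+G(\ell_-,\ell_-')$$
almost everywhere, and hence in distributions.

Since $X\ell\ge|\rho|$, for $\tau\ge0$ we have
$$Q_\tau(s):=\ell_-(s+\tau)-\ell_+(s)\ge|\rho|\tau-(\ell_+-\ell_-)(s).$$
The difference $\ell_+-\ell_-$ tends to zero at $+\infty$ by Lemma 4.2, and at $-\infty$ by smoothness at the origin. So there is a least $\tau\ge0$ with $Q_\tau\ge0$.

Suppose this $\tau$ is positive. Then $Q_\tau$ is bounded away from zero near $\pm\infty$, so by minimality it has a zero. Locally, $Q_\tau''\le c(|Q_\tau'|+Q_\tau)$. The strong maximum principle gives $Q_\tau\equiv0$, a contradiction. So $\tau=0$, and $\ell_+=\ell_-$. This proves Theorem A. ∎

## 5. Proof of Theorem B

### 5.1. A Liouville theorem in $\mathbb R^3$

**Theorem 5.1.** *Let $A\in\mathfrak{so}(3)$. Every smooth positive solution on $\mathbb R^3$ of*
$$\Delta u+(x+Ax)\cdot\nabla(u^5)+\tfrac52u^5=0$$
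*is radial.*

*Proof.* This is (3.1) with $k=\frac12$, $p=5$, $q=\frac54$ and $\Lambda=\frac15$. We verify the conditions of Proposition 3.1.

*Condition (b).* Put $\omega=w/\bar w$. For $\bar\eta=0$, Jensen's inequality and (F3) give
$$\int\eta\omega\le\int\omega\log\omega+\log\int e^\eta\le\int\omega\log\omega+\tfrac14\|\nabla\eta\|^2.$$
Optimizing over multiples of $\eta$ gives $\|w\|_-^2\le\bar w^2\int\omega\log\omega$.

For every $t>0$,
$$t\log t-t+1\le3(t-1)(t^{1/5}-1). \tag{5.1}$$
Indeed, let $F$ be the right side minus the left side. Then $F(1)=F'(1)=0$, and the AM–GM inequality gives
$$tF''=\tfrac{18}{25}t^{1/5}+\tfrac{12}{25}t^{-4/5}-1\ge\tfrac9{10}\big(\tfrac83\big)^{1/5}-1>0.$$

Since $D=\bar w^{6/5}\int(\omega-1)(\omega^{1/5}-1)$, inequality (5.1) gives
$$\|w\|_-^2\le3\bar w^{4/5}D.$$
By (3.5), the mean of $\bar w$ on $[S,\sigma S]$ is at most $(1+o(1))(\sigma S/5)^{5/4}$. By Jensen's inequality, $b=3\bar w^{4/5}$ satisfies (b) with $\beta=\frac35<\frac45=1/q$.

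*Condition (a).* We first prove
$$\|\psi(s)\|_6\le c\,\bar\psi(s). \tag{5.2}$$
The function
$$\Psi(x)=|x|^{-1/2}\psi=\int_0^\infty e^{-t/2}u(e^{-t(I+A)}x)\,dt$$
is smooth and positive on $\mathbb R^3$. It is superharmonic by (3.3). So $\Psi=\Psi_\infty+\int|x-y|^{-1}d\nu(y)$, with a constant $\Psi_\infty\ge0$ and a measure $\nu\ge0$.

Equation (3.2) is invariant under translation in $s$. It therefore suffices to prove (5.2) at $s=0$ with $c$ depending only on $A$. We have
$$\bar\psi(0)=\Psi_\infty+\int\frac{d\nu(y)}{\max(1,|y|)}.$$
Since $\psi$ increases in $s$,
$$\psi(0,\theta)\le e^{1/2}\Big(\Psi_\infty+\int\kappa_y(\theta)\,d\nu(y)\Big),\qquad \kappa_y(\theta)=\int_0^1\frac{dt}{|e^{t(I+A)}\theta-y|}.$$
If $|y|\notin[\frac12,6]$, then $\kappa_y\le c/\max(1,|y|)$. Otherwise write $y=e^{t_y(I+A)}\theta_y$. These coordinates are bi-Lipschitz on the annulus, so $\kappa_y(\theta)\le c\,(1+|\log|\theta-\theta_y||)$. In both cases $\|\kappa_y\|_6\le c/\max(1,|y|)$. Minkowski's inequality gives (5.2).

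Now let $1\le S\le t_1<t_2\le2S$ and $\delta=t_2-t_1$. By (5.2) and (3.5), $\|\xi\|_6\le cS^{5/4}$ on $[S,2S]$. Also
$$\int_{t_1}^{t_2}\|v\|_6^6=\int_{t_1}^{t_2}(D+\bar v\bar w)\le H(t_2)+cS^{5/2}.$$
Take a cutoff $\chi$ supported in $[t_1,t_2]$, equal to $1$ on its middle third, with $|\chi'|\le c/\delta$. By (3.6) and $|J|\le\|\xi\|\sqrt E$,
$$\int\chi^2E\le2\int\chi^2\|\xi\|_6\|v\|_6^5+4\int\chi'^2\|\xi\|^2.$$
Since $\|K\xi\|\le c\|\nabla\xi\|$, we have $H\le cE$. Monotonicity of $H$ and Hölder's inequality now give
$$\delta H(t_1)\le cS^{5/4}\delta^{1/6}\big(H(t_2)+S^{5/2}\big)^{5/6}+cS^{5/2}\delta^{-1}.$$
By Young's inequality and $\delta\le S$,
$$H(t_1)\le\tfrac12H(t_2)+cS^{5/2}(S/\delta)^5.$$
Iterate this along the points $2S-(0.9)^jS$, $j\ge0$. Since $2(0.9)^5>1$ and $H(2S)<\infty$, we obtain $H(S)\le cS^{5/2}$. This is (a). ∎

### 5.2. Proof of B(1)

Let $X(x_0)=0$ and $R(x_0)\neq0$.

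Suppose $R(x_0)<0$, and apply Lemma 2.1 to $-X$. We obtain a smooth positive $u$ on $\mathbb R^3$ for which (3.2) holds with $-w_s$ in place of $w_s$. Averaging and integrating gives $\bar v'=\mu+\bar w\ge\bar v^5$. So $\bar v$ blows up at a finite $s$, which is impossible.

Hence $R(x_0)>0$. By Lemma 2.1 and Theorem 5.1, the open set $\mathcal B$ is a radial soliton. It is complete, by the remark after (3.5). Since $M$ is connected, $\mathcal B=M$. ∎

### 5.3. Proof of B(2)

We have $R>0$. If $X$ has a zero, Lemma 2.1 shows that $g$ is conformally flat. So in either case $g$ is locally conformally flat. By B(1), it suffices to show that $X$ is complete and has a zero. Both properties can be checked on the universal cover.

Closed sets of zero capacity do not separate $S^3$. So (F2) identifies the universal cover with $\Omega=S^3\setminus\Sigma$, where $\Sigma$ is closed and has zero capacity. The field $X$ extends to a conformal field on $S^3$. Its backward flow preserves $\Omega$, so its forward flow preserves $\Sigma$.

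*The field $X$ vanishes on $\Sigma$.* Otherwise $\Sigma$ contains a short smooth embedded arc $\zeta(a)$, $0\le a\le1$. Choose stereographic coordinates in which the arc is bounded, and write $g=u^4|dx|^2$. The positive superharmonic function $u$ extends superharmonically across $\Sigma$. On a large ball, it is therefore a bounded function plus the Newtonian potential of a finite measure.

Choose a unit vector $e$ such that the arc projects bi-Lipschitzly into $e^\perp$. We have
$$\Big(\int_0^1\frac{dt}{|\zeta(a)+te-y|^2}\Big)^{1/2}\le\sqrt\pi\,\operatorname{dist}\big(y,\zeta(a)+\mathbb Re\big)^{-1/2}.$$
The integral of the right side over $a$ is bounded uniformly in $y$. By Minkowski's inequality, $\int_0^1u(\zeta(a)+te)^2dt<\infty$ for almost every $a$.

The set $\Sigma$ has zero two-dimensional measure, so one of these segments meets $\Omega$. That segment contains a path in $\Omega$ of finite $g$-length that ends on $\Sigma$. This contradicts completeness.

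Thus the flow fixes $\Sigma$, and $X$ is complete on $\Omega$.

*The field $X$ has a zero in $\Omega$.* Otherwise $\Sigma$ is exactly the zero set of $X$. A one-parameter group of Möbius transformations is elliptic, loxodromic or parabolic. We exclude each type.

*Elliptic.* Here $X$ is Killing for a round metric, so its orbits in $\Omega$ are relatively compact in $\Omega$. This contradicts $X\log|X|_g=R>0$.

*Loxodromic.* We may take $\Omega=\mathbb R^3\setminus\{0\}$ and $X=x+Ax$. Then (3.2) holds on the whole cylinder, with $v_s>0$. Averaging gives $(\bar v'+\bar w)'=\bar v/4$. Since $\bar v'+\bar w>0$, we get $\int_{-\infty}^0\bar v<\infty$. By monotonicity of $v$, we have $\int_{-\infty}^0v(s,\theta)^2ds<\infty$ for some $\theta$. The corresponding backward orbit diverges and has finite length, contradicting completeness.

*Parabolic.* We may take $\Omega=\mathbb R^3$ and $X=e+Ax$, with $|e|=1$ and $Ae=0$. Then $g=u^4|dx|^2$ with $Xu>0$, and
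$$u=u_\infty+\int\frac{d\nu(y)}{|x-y|},\qquad \int\frac{d\nu(y)}{1+|y|}<\infty,$$
with $u_\infty$ constant and $\nu\ge0$. Let $m(t)\ge0$ be the mean of $u-u_\infty$ on the Euclidean ball $B(te,1)$. It is strictly increasing in $t$, and
$$m(t)\le c\int\frac{d\nu(y)}{1+|t-|y||}.$$
Put $N_T=\int_3^T dt/(t\log t)$, which tends to infinity with $T$. Treating the range $|y|/2\le t\le2|y|$ separately, we find
$$\int_3^T\frac{dt}{t\log t\,(1+|t-|y||)}\le\frac{c(1+N_T)}{1+|y|}.$$
For fixed $y$, the left side is bounded as $T\to\infty$. Dominated convergence gives
$$\frac1{N_T}\int_3^T\frac{m(t)\,dt}{t\log t}\to0.$$
This contradicts $m(t)\ge m(3)>0$ for $t\ge3$. ∎

## 6. Proof of Theorem C

### Examples on $\mathbb R^n$

We take a radial self-similar profile of the fast diffusion equation in a lower dimension (see [V] for such profiles), and regard it as a function on $\mathbb R^n$.

Choose an integer $d$ with $kp=\frac{n+2}2\le d\le n-1$. This is possible exactly when $n\ge4$. Write $x=(y,y')\in\mathbb R^d\times\mathbb R^{n-d}$ and $r=|y|$. For $X=x$ and $u=U(r)$, equation (3.1) becomes
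$$\big(r^{d-1}U'+r^dU^p\big)'=(d-kp)\,r^{d-1}U^p.$$
Take the regular solution with $U(0)=1$ and $U'(0)=0$, on its maximal interval of positivity. Integration gives $U'\ge-rU^p$, so
$$U^{2/k}\ge(1+r^2/k)^{-1}. \tag{6.1}$$

As a function of $s=\log r$, the function $V=r^kU$ satisfies
$$V_{ss}+(d-2-2k+pV^{p-1})V_s=k(d-kp)V\ge0.$$
Since $V_s>0$ near $s=-\infty$, it stays positive. Hence
$$R=1+\frac{rU'}{kU}=\frac{V_s}{kV}>0.$$
It follows that $\Delta u=-kpRu^p<0$, so $U'<0$ for $r>0$. Together with (6.1), this shows that $U$ exists and is positive for all $r$, and that $g=2(n-1)p\,U^{2/k}|dx|^2$ is complete.

We have $0<R\le1$, $|U'|/U\le\min(r,k/r)$ and $|\Delta u|\le kp\,u^p$. With (6.1), these bound
$$|\mathrm{Rm}|\le c\,u^{-2/k}\big(|\nabla^2u|/u+|\nabla u|^2/u^2\big).$$

The maximum of $R$ is attained exactly on $\{y=0\}$, whose dimension lies between $1$ and $n-2$. So $g$ is not rotationally symmetric. For a nontrivial complete gradient soliton, the potential has at most one critical point and $R$ is constant on its regular level hypersurfaces [CSZ]. So $g$ is not a gradient soliton for any potential.

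When $d=kp$, equality holds in (6.1). For $n=4$ and $d=3$, this gives the metric displayed in Theorem C.

### Examples without zeros

Let $\hat g$ be the product of the hyperbolic metric $dt^2+e^{-2t}dy^2$ and the round metric on $S^{n-2}$ of scalar curvature $2$. It is scalar-flat, and $X=\partial_t+y\partial_y$ is a Killing field without zeros.

For small $\epsilon>0$, the equation
$$U'=U-U^p-\epsilon$$
has a strictly increasing solution $U(t)$ on $\mathbb R$ joining its two positive equilibria. The metric $g=2(n-1)p\,U^{2/k}\hat g$ is uniformly equivalent to $\hat g$, so it is complete. Since $\Delta_{\hat g}U=U''-U'=-pU^{p-1}U'$, we have
$$R=-\frac{\Delta_{\hat g}U}{kp\,U^p}=\frac{U'}{kU}>0,\qquad \tfrac12\mathcal L_Xg=\frac{U'}{kU}\,g=Rg.$$
This proves Theorem C. ∎
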